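# Mixed Łojasiewicz exponents of monomial ideals from one volume computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bivià-Ausina bounded the mixed Łojasiewicz exponents of a pair of monomial ideals $I\subseteq\overline J$ in terms of their Newton polyhedra, and proved that the bounds are attained when $J$ is diagonal. We give a short elementary proof, by computing the volume between two Newton polyhedra with Fubini's theorem. The same computation gives the exact value of every mixed exponent for every pair of monomial ideals of finite colength.

## 1. Known results and what is new

Let $(\mathcal O_n,\mathfrak m)$ be the ring of analytic function germs at $0\in\mathbb C^n$. All ideals are proper. For ideals $I,J$ of finite colength, write $e_i(I,J)$ for the mixed multiplicity $e(I,\dots,I,J,\dots,J)$, with $i$ copies of $I$ and $n-i$ copies of $J$. The *mixed Łojasiewicz exponents* are
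$$
\mathcal L_J^{(i)}(I)=\inf\Big\{\frac rs:\ r,s\in\mathbb Z_{\ge1},\ e_i(I^s+J^r,\,J^s+J^r)=e_i(I^s,J^s)\Big\},\qquad 1\le i\le n. \tag{1}
$$
For $i=n$ this is the usual exponent $\mathcal L_J(I)$; see [B, §3].

From now on, $I$ and $J$ are monomial ideals of finite colength, with Newton polyhedra
$$P=\Gamma_+(I),\qquad Q=\Gamma_+(J).$$
We use the following notions from [B].

* The ideal $J$ is *diagonal* if $\overline J=\overline{\langle x_1^{\ell_1},\dots,x_n^{\ell_n}\rangle}$ for some positive integers $\ell_j$.
* The *filtrating map* $\phi_J$ on $\mathbb R^n_{\ge0}$ is homogeneous of degree one and equals a positive integer $M=M_J$ on the compact faces of $Q$. The normalization $M$ makes it integer-valued on lattice points. We have $Q=\{\phi_J\ge M\}$.
* For a nonzero ideal $K$, the number $\nu_J(K)$ is the least value of $\phi_J(k)$ over the monomials $x^k$ occurring in elements of $K$.
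* A tuple of nonzero ideals $(K_1,\dots,K_n)$ is *$J$-non-degenerate* if
$$\sup_N e(K_1+\mathfrak m^N,\dots,K_n+\mathfrak m^N)=\frac{\nu_J(K_1)\cdots\nu_J(K_n)}{M^n}\,e(J).$$
* The number $a_{i,J}(I)$ is the maximum, over the compact faces $\Delta$ of $Q$ of dimension $n-i$, of the minimum of $\phi_J$ on $P\cap\mathbb R_{\ge0}\Delta$. Equivalently,
$$\frac{a_{i,J}(I)}M=\max_{\dim\Delta=n-i}\alpha(\Delta),\qquad\text{where }\ \alpha(\Delta)=\min\{t>0:\ t\Delta\cap P\ne\emptyset\}.$$

The following statement collects the main results of [B]: Theorem 6.7, Corollary 6.4 and Theorem 5.10.

**Theorem A (Bivià-Ausina).**

**(a)** $\mathcal L_J(I)=a_{n,J}(I)/M$.

**(b)** If $I\subseteq\overline J$, then $\mathcal L_J^{(i)}(I)\le a_{i,J}(I)/M$ for all $i$. If moreover $J$ is diagonal, equality holds for all $i$.

**(c)** Let $(K_1,\dots,K_n)$ be a $J$-non-degenerate tuple of ideals contained in $\overline I$, and suppose the numbers $d_j=\nu_J(K_j)$ satisfy $d_1\le\dots\le d_n$. Then $\mathcal L_J(I)\le d_n/M$. If $I\subseteq\overline J$, then $\mathcal L^{(i)}_J(I)\le d_i/M$ for all $i$.

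**Earlier proofs.** Part (a) is elementary. The only proof of (b) and (c) that I know is the one in [B], which has four stages.

1. Construct non-degenerate complete intersections from $J$ and transfer the exponents to their local rings [B, 5.6–5.9].
2. Deduce (c) from a theorem of Bivià-Ausina and Encinas on $J$-linked tuples [B, 4.1].
3. Deduce the bound in (b) from a $J$-non-degenerate tuple constructed in another paper [B, 6.2].
4. Prove equality for diagonal $J$ by constructing analytic arcs and applying the Lejeune-Jalabert–Teissier criterion.

For $J=\mathfrak m$, Bivià-Ausina and Fukui had earlier computed the exponents by toric modifications [BF, §5]. For recent polyhedral formulas for the ordinary exponent ($i=n$), see Hà [H].

**What is new.** We replace the four stages by a single volume identity, formula (3) below. The proof uses no generic elements, quotient rings, arcs or toric modifications, and no result of [B]. Part (b) no longer depends on (c) or on any notion of non-degeneracy.

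The proof also gives a stronger result. For a Newton polyhedron $S$ and $w\in\mathbb R^n_{>0}$, let $h_S(w)=\min_{k\in S}\langle w,k\rangle$, and let $S^w$ be the compact face on which the minimum is attained. Put
$$
T_i=\{w\in\mathbb R^n_{>0}:\ \dim Q^w\ge n-i\},\qquad \lambda_i=\sup_{w\in T_i}\frac{h_P(w)}{h_Q(w)}.
$$
Let $W\subset\mathbb R^n_{>0}$ be the finite set of inner unit normals of the compact facets of $P+Q$. The set $W\cap T_i$ is nonempty, because it contains the normals of the compact facets of $Q$.

**Theorem B.** For all monomial ideals $I,J$ of finite colength,
$$
\mathcal L_J^{(n)}(I)=\lambda_n,\qquad \mathcal L_J^{(i)}(I)=\max\{1,\lambda_i\}\quad(i<n).
$$
The supremum defining $\lambda_i$ is attained on $W\cap T_i$. If $I\subseteq\overline J$, then $\mathcal L_J^{(i)}(I)=\lambda_i$ for all $i$.

For $i<n$, the exact formula in [B] requires both that $J$ be diagonal and that $I\subseteq\overline J$. Theorem B needs neither hypothesis.

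## 2. Standard facts

We use four textbook facts.

**(F1) Mixed multiplicities** [HS, Ch. 17]. For ideals of finite colength, $e(A_1,\dots,A_n)$ is positive, symmetric, and additive under products in each argument. It depends only on the integral closures of the $A_j$ and does not increase when they are enlarged. It equals $e(A)$ when all $A_j=A$. In particular, for integers $y\ge1$,
$$e(AJ^y)=\sum_{i=0}^n\binom ni e_i(A,J)\,y^{n-i}.$$

**(F2) Monomial ideals.** Let $A$ be a monomial ideal of finite colength. Then $\overline A$ is generated by the monomials with exponent in $\Gamma_+(A)$ [HS, 1.4.6]. Also $e(A)=n!\operatorname{vol}(\mathbb R^n_{\ge0}\setminus\Gamma_+(A))$; see [T, Appendix] or [KK, §6].

**(F3) Minkowski's theorem** [S, 5.1.7 and 5.1.8]. Let $F,G\subset\mathbb R^m$ be polytopes with $\dim(F+G)=m$, and let $g=\dim G$. For $a,b\ge0$,
$$\operatorname{vol}_m(aF+bG)=\sum_{j=0}^{g}c_j\,a^{m-j}b^j,\qquad\text{with all }c_j\ge0\text{ and }c_g>0.$$
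Indeed, the coefficient of $a^{m-j}b^j$ is nonnegative, and is positive exactly when $F$ contains $m-j$ segments and $G$ contains $j$ segments whose directions together form a basis. For $m=0$, a point has volume $1$.

**(F4) Minkowski sums.** Let $a\ge0$ and $b>0$. Then $(aP+bQ)^w=aP^w+bQ^w$, and
$$aP+bQ=\{k\in\mathbb R^n_{\ge0}:\ \langle w,k\rangle\ge a\,h_P(w)+b\,h_Q(w)\ \text{ for all }w\in W\}.$$
This holds because the normal fan of $P+Q$ refines that of $aP+bQ$. Facet normals with a zero coordinate contribute only inequalities implied by $k\ge0$, since the polyhedra meet every axis.

## 3. The volume computation

**Proposition.** Let $r\ge1$ be an integer, let $1\le i\le n$, and put $\delta(w)=h_P(w)-r\,h_Q(w)$. The following are equivalent:

* **(i)** $e_i(I+J^r,J)=e_i(I,J)$;
* **(ii)** $\delta(w)\le0$ for all $w\in W\cap T_i$;
* **(iii)** $\delta(w)\le0$ for all $w\in T_i$.

*Proof.* **(i) ⇔ (ii).** Fix an integer $y\ge1$ and consider the moving polyhedron
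$$S_\theta=(1-\theta)P+(y+\theta r)Q,\qquad 0\le\theta\le1.$$
The Newton polyhedron of $IJ^y$ is $S_0$. That of $(I+J^r)J^y$ is
$$U=\operatorname{conv}(P\cup rQ)+yQ=\bigcup_{0\le\theta\le1}S_\theta.$$
By (F4), a point $k\in\mathbb R^n_{\ge0}$ lies in $S_\theta$ if and only if
$$\langle w,k\rangle\ \ge\ h_{S_0}(w)-\theta\,\delta(w)\qquad\text{for all }w\in W. \tag{2}$$
So the faces that move outward are those with normal in $W_+=\{w\in W:\delta(w)>0\}$. We claim that $U\setminus S_0$ is the union of the convex regions they sweep out,
$$R_w=\bigcup_{0<\theta\le1}S_\theta^w\qquad(w\in W_+),$$
and that these regions overlap only in sets of measure zero.

Let $k\in U\setminus S_0$, and let $\theta(k)>0$ be the first time at which $k\in S_\theta$. Some inequality in (2) fails just before that time. This inequality has $w\in W_+$ and is an equality at time $\theta(k)$, so $k\in R_w$.

Conversely, let $k\in S^w_\theta$ with $w\in W_+$ and $\theta>0$. The inequality for $w$ fails at all earlier times. Hence $k\in U\setminus S_0$ and
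$$\theta(k)=\theta=\frac{h_{S_0}(w)-\langle w,k\rangle}{\delta(w)}.$$
For distinct $w,w'\in W_+$, these affine functions of $k$ have distinct linear parts. Thus $R_w\cap R_{w'}$ lies in a hyperplane, and the claim is proved.

The slices $S^w_\theta$ of $R_w$ lie in parallel hyperplanes moving at speed $\delta(w)$. Compute $n!\operatorname{vol}(U\setminus S_0)$ once by (F1) and (F2), and once by Fubini's theorem:
$$
\sum_{i=1}^n\binom ni\big(e_i(I,J)-e_i(I+J^r,J)\big)\,y^{n-i}
=n!\sum_{w\in W_+}\delta(w)\int_0^1\operatorname{vol}_{n-1}\big((1-\theta)P^w+(y+\theta r)Q^w\big)\,d\theta. \tag{3}
$$

For $w\in W$ we have $\dim(P^w+Q^w)=n-1$. So by (F3), with $g=\dim Q^w$, the integral indexed by $w$ equals
$$\sum_{j=0}^{g}c_j\int_0^1(1-\theta)^{n-1-j}(y+\theta r)^j\,d\theta,\qquad c_j\ge0,\quad c_g>0.$$
This is a polynomial in $y$ of degree $g$. The coefficients of $1,y,\dots,y^g$ are all strictly positive, because of the term $j=g$.

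Since (3) holds for all integers $y\ge1$, we may compare the coefficients of $y^{n-i}$. The coefficient on the left vanishes exactly when (i) holds. The one on the right vanishes exactly when no $w\in W_+$ has $\dim Q^w\ge n-i$, which is (ii).

**(ii) ⇔ (iii).** Clearly (iii) implies (ii). Assume (ii) and let $w\in T_i$. Choose $p\in P^w$, and choose $q$ in the relative interior of $Q^w$. The point $p+q$ minimizes $\langle w,\cdot\rangle$ on $P+Q$. By Farkas' lemma, $w$ is a nonnegative combination of the normals $u$ of those inequalities in (F4), with $a=b=1$, that are equalities at $p+q$. There are two kinds.

* If $u$ is a coordinate vector, then $\langle u,p\rangle=\langle u,q\rangle=0$.
* If $u\in W$, then $p\in P^u$ and $q\in Q^u$. By the choice of $q$ we have $Q^w\subseteq Q^u$. So $u\in T_i$, and $\langle u,p-rq\rangle=\delta(u)\le0$.

Therefore $\delta(w)=\langle w,p-rq\rangle\le0$. ∎

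## 4. Proofs of the theorems

**Proof of Theorem B.** Apply the Proposition to $I^s$. This replaces $P$ by $sP$ and leaves $W$ unchanged. Since $e_i(\,\cdot\,,J^s)=s^{n-i}e_i(\,\cdot\,,J)$, the equivalence of (i) and (iii) gives
$$e_i(I^s+J^r,J^s)=e_i(I^s,J^s)\iff r/s\ge\lambda_i. \tag{4}$$
By the equivalence of (ii) and (iii), $h_P/h_Q$ has the same rational upper bounds on $T_i$ as on the finite set $W\cap T_i$. So its supremum is attained on that set.

If $i=n$ or $r\ge s$, the equation in (4) is the equation in (1). If $i<n$ and $r<s$, the equation in (1) fails, because
$$e_i(I^s+J^r,J^r)\le e_i(I^s,J^r)=(r/s)^{n-i}e_i(I^s,J^s)<e_i(I^s,J^s).$$
This proves both formulas. Finally, $I\subseteq\overline J$ gives $P\subseteq Q$, hence $h_P\ge h_Q$ and $\lambda_i\ge1$. ∎

By Theorem B, every exponent appearing in Theorem A equals the corresponding $\lambda_i$. It remains to estimate these numbers.

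**Proof of Theorem A (a) and (b).**

*Upper bound.* Let $w\in T_i$. Choose a face $\Delta$ of $Q^w$ of dimension $n-i$, and a point $q\in\Delta$ with $\alpha(\Delta)q\in P$. Then
$$h_P(w)\le\alpha(\Delta)\langle w,q\rangle=\alpha(\Delta)\,h_Q(w).$$
Hence $\lambda_i\le a_{i,J}(I)/M$.

*Equality for $i=n$.* We have $h_P\le\lambda_nh_Q$ on $T_n=\mathbb R^n_{>0}$, so $\lambda_nQ\subseteq P$. Thus $\alpha(\{q\})\le\lambda_n$ for every vertex $q$ of $Q$.

*Equality for diagonal $J$.* The compact faces of $Q$ of dimension $n-i$ are the simplices
$$\Delta_L=\Big\{k\ge0:\ \sum_{j\in L}k_j/\ell_j=1,\ \ k_j=0\text{ for }j\notin L\Big\},\qquad |L|=n-i+1.$$
Given $L$, put $w_j=1/\ell_j$ for $j\in L$ and $w_j=N$ for $j\notin L$, with $N$ large. Then $Q^w=\Delta_L$, so $w\in T_i$ and $h_Q(w)=1$.

The polyhedron $P$ has finitely many vertices, including one on each axis. So for large $N$, the minimum $h_P(w)$ is attained at a vertex $p$ with $p_j=0$ for all $j\notin L$. Then $p\in h_P(w)\Delta_L$, and therefore $\alpha(\Delta_L)\le h_P(w)\le\lambda_i$. ∎

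**Proof of Theorem A (c).** Choose $N$ with $\mathfrak m^N\subseteq I$ and $\nu_J(\mathfrak m^N)\ge d_n$. Let $H_j$ be the ideal generated by $\mathfrak m^N$ and all monomials occurring in elements of $K_j$, and let $P_j=\Gamma_+(H_j)$. Then $P_j\subseteq(d_j/M)Q$. Since $\overline I$ is monomial, we also have
$$K_j+\mathfrak m^N\subseteq H_j\subseteq\overline I.$$

Put $D=d_1\cdots d_n$ and $m_j=MD/d_j$, so that $H_j^{m_j}\subseteq\overline{J^D}$ for all $j$. Let $A=H_1^{m_1}+\dots+H_i^{m_i}$. By (F1) and the definition of $J$-non-degeneracy,
$$
\begin{aligned}
D^ne(J)=e_i(A+J^D,J^D)&\le e_i(A,J^D)\le e(H_1^{m_1},\dots,H_n^{m_n})\\
&\le m_1\cdots m_n\,\frac{D}{M^n}\,e(J)=D^ne(J).
\end{aligned}
$$
Thus $e_i(A+J^D,J)=e_i(A,J)$. The Proposition, applied to $A$ with $r=D$, gives for each $w\in T_i$
$$\min_{j\le i}\,m_jh_{P_j}(w)=h_{\Gamma_+(A)}(w)\le D\,h_Q(w).$$
Let $j\le i$ attain this minimum. Since $P_j\subseteq P$,
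$$h_P(w)\le h_{P_j}(w)\le\frac{d_j}M\,h_Q(w)\le\frac{d_i}M\,h_Q(w).$$
Hence $\lambda_i\le d_i/M$. ∎

## 5. An example and related ideas

Theorem B determines the exponent even when the bound in Theorem A(b) is strict. Let
$$J=\langle x_1^3,x_1x_2,x_2^3\rangle,\qquad I=\langle x_1^9,x_2^3\rangle\subseteq J.$$
The set $T_1$ consists of the rays through $(1,2)$ and $(2,1)$, on which $h_P/h_Q$ equals $6/3$ and $3/3$. So $\mathcal L^{(1)}_J(I)=2$. On the other hand, $P=\{k\ge0:k_1+3k_2\ge9\}$, and the two compact edges of $Q$ have $\alpha=9/4$ and $\alpha=1$. So $a_{1,J}(I)/M=9/4$.

Two ingredients of the Proposition have precedents in convex geometry. Describing a convex hull through the Minkowski combinations $(1-\theta)P+\theta rQ$ is the idea behind the Cayley trick. Detecting equality of mixed volumes from the dimensions of faces appears in the strict monotonicity criteria of Rojas and of Bihan and Soprunov. See [BS] for both; the proof above does not invoke those criteria. For $J=\mathfrak m$, the description of the exponents as maxima over weight vectors goes back to [BF, §5].
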